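\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\D{\mathcal D}\def\A{\mathcal A}\def\O{\mathcal O}
\def\gt{\mathfrak t}\def\gm{\mathfrak m}\def\gp{\mathfrak p}\def\gn{\mathfrak n}

\title{The Contact Equivalence Problem for Toric Contact Structures\\ with Non-Zero First Chern Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that almost every toric contact structure on $S^2\times S^3$, or on the non-trivial $S^3$-bundle over $S^2$, is determined by its underlying contact structure. The same holds in every dimension for simply connected toric contact manifolds with second Betti number one. In dimension five we also describe equivalences by congruences between the weights. Apart from explicit exceptions, these are the only equivalences when the first Chern class is large. The proofs rest on a Floer cohomology ring for which every toric structure on the contact manifold gives a presentation.
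\end{abstract}

\section{Introduction}

Toric contact manifolds of Reeb type are classified equivariantly by their moment cones \cite{Ler1}. The \emph{contact equivalence problem}, posed by Boyer \cite{Boy} and by Boyer and Pati \cite{BP}, asks when two of them are contactomorphic. Equivalently, it asks for the conjugacy classes of $(n+1)$-dimensional tori in the contactomorphism group of $(M^{2n+1},\D)$. As in \cite{Boy} we denote the number of these classes by $\gn(\D,n+1)$.

The basic examples are the circle reductions of spheres. Let $n\geq2$. Call $\ell\in\Z^{n+2}$ \emph{admissible} if its entries are non-zero, at least two are positive, at least two are negative, and entries of opposite signs are coprime. Reducing $S^{2n+3}$ by the circle with weights $\ell$ gives a toric contact manifold $(M_\ell,\D_\ell)$. These are all the simply connected toric contact manifolds of dimension $2n+1$ with $b_2=1$, and the toric structure determines $\ell$ up to order and overall sign. The class $c_1(\D_\ell)$ is $k$ times a generator, where
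\[
k=\ell_1+\dots+\ell_{n+2},
\]
and we choose the sign so that $k\geq 0$. For $\ell=(a,b,-c,-d)$ with $a,b,c,d>0$ we write $\D_{a,b,c,d}$. This structure lives on $S^2\times S^3$ if $k$ is even and on the non-trivial bundle if $k$ is odd, and $k$ is its only classical invariant. In higher dimensions the diffeomorphism type already restricts the weights, see \cite{SS}.

When $c_1$ is torsion there are contact Betti numbers, and they have been studied in detail \cite{AM,AMM,AMR}. Much less is known otherwise. Equivalences come from symplectomorphisms of Hirzebruch surfaces \cite{Kar,Ler2}. Boyer and Pati \cite{BP} restrict to the subfamily $c=d$, where they extract the number $a+b$ from Morse--Bott contact homology. Our main theorem solves the problem for almost all weights.

\begin{theorem}\label{generic}
For each $n\geq2$ there is an open cone $\Omega\subset\R^{n+2}$, containing every vector whose entries are linearly independent over $\Q$, with the following property. If $\ell\in\Omega$ is admissible, then every toric contact manifold contactomorphic to $M_\ell$ is isomorphic to it as a toric contact manifold. That is, $\gn(\D_\ell,n+1)=1$. Among the admissible $\ell$ with all $|\ell_i|\leq T$, the proportion lying in $\Omega$ tends to $1$ as $T\to\infty$.
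\end{theorem}

Exceptions do occur. In the next theorem we take $a+b\geq c+d$ and $a'+b'\geq c'+d'$, and consider the following conditions on unordered pairs:
\begin{gather}
\{c,d\}=\{c',d'\},\qquad a+b=a'+b',\label{C1}\\
\{a,b\}\equiv\{a',b'\}\pmod e\qquad\text{for } e=c \text{ and for } e=d.\label{C2}
\end{gather}
Call $e$ \emph{exceptional} if it divides $a+b$ and is not $1,2,3,4$ or $6$.

\begin{theorem}\label{five}
\begin{enumerate}
\item If \eqref{C1} and \eqref{C2} hold and $\gcd(c,d)$ divides $a-b$, then $\D_{a,b,c,d}$ and $\D_{a',b',c',d'}$ are contactomorphic.
\item If $k\geq3(c+d)^2$ and these structures are contactomorphic, then \eqref{C1} holds, and \eqref{C2} holds for each $e$ that is not exceptional.
\end{enumerate}
In particular, if $k\geq 3(c+d)^2$, $\gcd(c,d)\leq2$, and neither $c$ nor $d$ is exceptional, then \eqref{C1} and \eqref{C2} are necessary and sufficient.
\end{theorem}

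This gives exact values of $\gn(\D,3)$, for which only lower bounds were available. For example, $\gn(\D_{a,b,1,1},3)=\lfloor(a+b)/2\rfloor$ when $a+b\geq14$. It also shows that the sufficient condition for equivalence stated in \cite{BP} is incorrect (Remark~\ref{BPrem}).

Both theorems come from a new invariant. Let $N=\Z^{n+2}/\Z\ell$, let $v_i\in N$ be the images of the standard basis vectors, let $\sigma$ be the real cone they span, and put $\Gamma=\sigma\cap N$. The sum of the coordinates defines $\deg\colon N\to\Z/k$. Consider the $\Z/k$-graded algebra
\[
Q_\ell=\C[\Gamma]\big/\big(x^m : m\in\Gamma,\ \deg m=1\big).
\]
Let $\kappa_\ell$ be the number of indecomposable elements of $\Gamma$ of degree one.

\begin{theorem}\label{invariant}
If $k\geq2$ and $M_{\ell'}$ is contactomorphic to $M_\ell$, then $Q_{\ell'}\cong Q_\ell$ as graded algebras, and $\kappa_{\ell'}=\kappa_\ell$.
\end{theorem}

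To prove this we build a ring $R$ from equivariant Floer theory on $\C^{n+2}$. It is a Floer version of a construction of Givental \cite{Giv}; for finite quotients compare \cite{CKZ}. We do not claim that $R$ is a contact invariant. We show instead that \emph{every} toric structure on $M_\ell$ presents $R$ as a quotient of its own semigroup algebra by relations of degree one.

Several ideas are borrowed. The parity argument is in the spirit of \cite{MR}, and the invertible classes follow \cite{Sei}. The Mayer--Vietoris sequence is a simple case of the principle in \cite{Var}, and the chamber picture is that of \cite{FLTZ}.

We do not solve the problem in all cases. In particular the method excludes $k\leq1$, and with it the structures $Y^{p,q}$ of \cite{Boy}.

\section{A brief review of circle reductions and Floer cohomology}

\subsection{Circle reductions}\label{reductions}

On $\C^{n+2}$ put $\mu_i=\pi|z_i|^2$, $r=\sum\mu_i$ and $\mu=\sum\ell_i\mu_i$. The circle $K$ generated by $\mu$ acts freely on $Z=\mu^{-1}(0)\setminus\{0\}$, and $Z/K$ is the symplectization of $M_\ell$. By \cite{Ler1,Ler3}, a simply connected toric contact manifold with $b_2=1$ has a good moment cone with $n+2$ normals which generate the lattice. Goodness says that the relation $\ell$ among them is admissible. This justifies the description in the introduction.

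A \emph{homogeneous function} on $\C^{n+2}\setminus\{0\}$ or on $Z$ will mean a smooth $K$-invariant function, homogeneous of degree two. Those on $Z$ are the contact Hamiltonians of $M_\ell$. The \emph{discriminant} of such a function is the fixed set of its time one map, on $\C^{n+2}\setminus\{0\}$ or on $Z/K$ respectively. The function is \emph{nondegenerate} if its discriminant is empty.

We regard $\xi\in\gt=N\otimes\R$ as the function $\sum\xi_i\mu_i$ on $Z$. It is non-negative exactly when $\xi\in\sigma$, and the interior $\sigma^\circ$ is the Sasaki cone. The facets of $\sigma$ are indexed by the pairs $\alpha=(i,j)$ with $\ell_i>0>\ell_j$. Their primitive normals are
\[
\nu_\alpha(\xi)=\ell_i\xi_j-\ell_j\xi_i,
\]
and the $v_l$ with $l\neq i,j$ form a lattice basis of the facet.

The discriminant of $\xi$ is the disjoint union over $\tau\in\R/\Z$ of the sets
\begin{equation}\label{faces}
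\{z\in Z: z_i=0\text{ unless }\xi_i+\tau\ell_i\in\Z\}/K,
\end{equation}
each of which is empty or connected. Hence $\xi$ is nondegenerate exactly when it lies on none of the \emph{walls} $\nu_\alpha\in\Z$. The walls cut $\gt$ into \emph{chambers}.

We shall need the following observation.

\medskip\noindent
(P) \emph{If $f$ is a torus invariant homogeneous function with no zero on the discriminant of $\xi$, then $\xi+\epsilon f$ is nondegenerate for small $\epsilon>0$, uniformly for $f$ in a compact family.}
\medskip

\noindent Indeed, write $f$ as a function of the moment map. The time one map acts at $z$ by $\exp(\xi+\epsilon\nabla f)$. There are finitely many isotropy groups. So if this element fixes $z$ and $\epsilon$ is small, then $\exp\xi$ fixes $z$ and $\nabla f$ lies in the isotropy algebra of $z$. Euler's identity then gives $f(z)=0$.

\subsection{Floer cohomology of homogeneous Hamiltonians}\label{floer}

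We use standard Hamiltonian Floer theory on $\C^{n+2}$, with complex coefficients. See \cite{FH,MU} for compactness and continuation maps, \cite{Can,DUZ} for products, \cite{BO,GMP} for the Borel construction, and \cite{GG,Poz} for the local theory. There is no bubbling. Transversality is achieved by compactly supported perturbations which depend on the Borel parameter, and these do not affect the estimates at infinity. The properties we need are as follows.

\medskip\noindent
(F1) \emph{Groups.} For $F$ homogeneous and nondegenerate, $HF(F)$ is the $K$-equivariant Floer cohomology of any Hamiltonian equal to $F$, up to a constant, outside a compact set. It is a $\Z$-graded module over $H^*(BK)=\C[s]$, of finite dimension in each degree. For $F\leq F'$ there are functorial continuation maps $HF(F)\to HF(F')$.

Including loop rotation as well, with $S^{2q-1}$ in place of $ES^1$, gives an inverse system of groups $HF_q(F)$ with $HF_1=HF$. They have continuation maps and natural Gysin triangles
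\begin{equation}\label{gysin}
HF_q(F)[-2]\longrightarrow HF_{q+1}(F)\longrightarrow HF(F)\longrightarrow .
\end{equation}

\noindent
(F2) \emph{Products.} Let $\A$ be a vector space of Poisson commuting homogeneous functions which contains a positive function $\rho$. For $F\in\A$, the function $F+\theta\rho$ is nondegenerate for generic $\theta$. For $F_1+F_2\leq F_3$ in $\A$ there are products $HF(F_1)\otimes HF(F_2)\to HF(F_3)$. They are associative, graded commutative, $\C[s]$-bilinear and compatible with continuation. Multiplication by $1\in HF(\epsilon\rho)=\C[s]$ is continuation. When $F_1=F_2$ the product is independent of $\A$ and natural for all continuation maps.

\medskip\noindent
(F3) \emph{Linear flows.} If no $x_i$ is an integer, $HF(\sum x_i\mu_i)$ is free over $\C[s]$ on one generator of degree $-2\sum\lfloor x_i\rfloor$. For $w\in\Z^{n+2}$ the generators for $\pm\sum w_i\mu_i+\epsilon r$ are inverse to each other up to sign \cite{Sei}.

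\medskip\noindent
(F4) \emph{Locality.} Solutions of small energy stay near periodic orbits. So the part of a Floer complex in a short action window is a direct sum over the isolated pieces of the set of orbits. Continuation maps and products between such windows are computed near those pieces. Without equivariance, a piece contributes only in degrees within a distance $2n+4$ of minus the mean indices of its orbits. A Morse--Bott manifold $\Delta$ of orbits contributes its equivariant cohomology, shifted by some $e$ and twisted by an orientation system.

In every case below, the Hamiltonian near $\Delta$ is a convex function of the $\mu_i$ on a copy of $\C^{n+2}$, with constant gradient $x$ along $\Delta$. Twisting by the loop $(\lfloor x_i\rfloor)$ turns $\Delta$ into a minimum, so
\begin{equation}\label{shift}
e=-2\textstyle\sum\lfloor x_i\rfloor .
\end{equation}
The orientation system is trivial, since $\Delta$ is either simply connected or an orbit of $T^{n+2}$ with connected stabilizer.

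\medskip\noindent
(F5) \emph{Cones.} Let $F_\theta$, $0\leq\theta\leq1$, be a strictly increasing linear path in $\A$ with nondegenerate ends. Compute $HF_q(F_1)$ using $F_{\theta(\rho)}$, where $\theta$ rises slowly in $\log\rho$ on a distant shell. The orbits in the shell are close to discriminant orbits of the $F_\theta$, and they have larger action than the inner orbits. They generate a quotient complex, which is the cone of the continuation map from $F_0$ to $F_1$. For a path $F+\theta\rho$ we can use $F+g(\rho)$ instead, with $g$ convex.

\begin{lemma}\label{far}
In \emph{(F5)}, isolated sets of orbits whose mean indices exceed $D$ in absolute value contribute nothing in degrees $j$ with $|j|<D-D_0$. Here $D_0$ depends only on $n$ and $q$.
\end{lemma}

\begin{proof}
By \eqref{gysin} we may take $q=1$, and it suffices to consider one short action window. The equivariant class of the origin is $(\prod\ell_i)s^{n+2}$. It acts by counting solutions through the origin, and these do not have small energy. So $s^{n+2}=0$ on the local group. The non-equivariant local group vanishes for $|j|<D-2n-4$, so by the Gysin sequence for $K$ multiplication by $s$ is bijective in about that range. The lemma follows.
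\end{proof}

\section{Toric contact structures as presentations of a ring}

Fix $\ell$ with $k\geq2$ and a contactomorphism $M_{\ell'}\to M_\ell$. Objects attached to $\ell'$ carry primes. The case of the identity map, with $\ell'=\ell$, is included, and we call it the \emph{standard case}.

\subsection{The Floer cohomology of a contact Hamiltonian}

\begin{definition}
For a homogeneous function $h$ on $Z$, put $H_q(h)=\varinjlim HF_q(F)$. The limit is over the nondegenerate homogeneous $F$ with $F<h$ on $Z$. We write $H=H_1$.
\end{definition}

These groups are functorial for $h\leq h'$, and their definition involves no maximal torus. We now compute them using the torus of $\ell'$.

After composing with complex conjugation if necessary, the contactomorphism preserves co-orientations, and hence $c_1$. So $k'=k$, and the Euler classes of the two circle bundles correspond. The map therefore lifts to a $K$-equivariant diffeomorphism $Z'\to Z$ which preserves the Liouville forms. By the equivariant Moser argument it extends, with the same properties, to conical neighborhoods.

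We thus obtain commuting functions $\mu_i'$ near $Z$, with $\mu=\sum\ell_i'\mu_i'$. Since $Z$ is $2$-connected, indices and orientations of orbits near $Z$ can be computed in either copy of $\C^{n+2}$.

Extend $\sum\mu_i'$ to a positive homogeneous function $\rho$, taking $\rho=r$ in the standard case, and put $y=\mu/\rho$. Fix a small $\eta>0$. Let $\A$ consist of the homogeneous functions which depend only on the $\mu_i'$ where $|y|\leq2\eta$, and only on $\mu$ and $\rho$ where $|y|\geq\eta$. Its elements commute.

We call $h$ on $Z$ \emph{toric} if it is a function of the $\mu_i'$. Such an $h$ has an extension $\hat h\in\A$. For $h\in\gt'$ we take $\hat h$ to be linear in the $\mu_i'$ near $Z$. On $Z$ the function $\rho$ is the element $\sum v_i'$ of $\sigma'^\circ$. We abbreviate $\xi\pm\epsilon\rho$, for small $\epsilon>0$, to $\xi\pm$.

A \emph{$\delta$-profile} is a smooth convex function $\varphi$ on $\R$ such that $\varphi'=\pm C$ for $\pm y\geq\delta$, where $C\geq1/\delta$, and whose \emph{offset} $o=\varphi-y\varphi'$ satisfies $|o|\leq\delta$. The $\delta$-profiles form a convex set. We use the Hamiltonians
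\begin{equation}\label{model}
F=\hat h+\rho\varphi(y).
\end{equation}
Since $\varphi\geq C|y|-\delta$, those with $\varphi(0)<0$ and $\delta\to0$ are cofinal in the definition of $H_q(h)$. Hence for toric $h_1,h_2$ there are products $H(h_1)\otimes H(h_2)\to H(h_1+h_2)$.

The flow of $F$ preserves $y$. Where $\pm y\geq\delta$, the function $F$ is the sum of $\pm C\mu$ and a commuting function whose Hessian is bounded independently of $\varphi$. Orbits there have mean index $\pm2kC+O(1)$. We call them \emph{far}. By Lemma~\ref{far} they can be ignored in any bounded range of degrees once $\delta$ is small. This is where $k\neq0$ is essential.

Where $|y|\leq\delta$, the gradient of $F$ with respect to the $\mu_i'$ is
\begin{equation}\label{grad}
\nabla\hat h+\varphi'(y)\,\ell'+o(y)\,(1,\dots,1).
\end{equation}

\begin{lemma}\label{stable}
Let $h$ be toric and nondegenerate. In any bounded range of degrees, $H_q(h)\cong HF_q(F)$ for all nondegenerate $F$ as in \eqref{model} with $\delta$ small. In particular $H_q(h)$ has finite dimension in each degree.

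If $h_0\leq h_1$ are toric and every function on the segment between them is nondegenerate, then $H_q(h_0)\to H_q(h_1)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $h$ vary in a compact family of nondegenerate functions. For small $\delta$ all discriminant orbits of $F$ are far. Otherwise we could pass to a limit in \eqref{grad}, with $\varphi'(y)$ taken modulo $\Z$, and obtain a discriminant point of some $h$. By (F5), continuation maps between such $F$ are therefore isomorphisms in the given range. Both statements follow by cofinality.
\end{proof}

In particular $H(0+)$ is a graded ring, and it acts on $H(\xi)$ for every nondegenerate $\xi\in\gt'$. The small multiples of $\rho$ and of $r$ interlace. So by Lemma~\ref{stable} and the last sentence of (F2), \emph{the ring $H(0+)$ is the same as in the standard case}.

\subsection{Crossing walls}

\begin{lemma}\label{cross}
Let $p\in\gt'$ lie on exactly one wall, say $\nu'_\alpha(p)\in\Z$. There is an even integer $e$ with the following properties.
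\begin{enumerate}
\item The cone of $H(p-)\to H(p+)$ has dimension one in degrees congruent to $e$ or $e+1$ modulo $2k$, and vanishes in the other degrees. If $p$ is a short vector in the interior of a facet of $\sigma'$, we can take $e=0$.
\item If $\nu'_\alpha(p)\neq0$, the cone of $H_q(p-)\to H_q(p+)$ vanishes in every odd degree $j$ with $j\not\equiv e+2q-1\pmod{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=(i,j)$. Use the path $\hat p+\rho\varphi(y)+\theta\rho$ with $|\theta|\leq\epsilon$ and $\delta\ll\epsilon$. Take $C$ generic, and $\varphi''>0$ wherever $|\varphi'|<C$. By \eqref{grad}, the discriminant points that are not far are given by
\[
\theta=-o(y),\qquad \mu'_l=0\ \ (l\neq i,j),\qquad p_i+\tau\ell'_i,\ p_j+\tau\ell'_j\in\Z,\quad\text{where }\tau=\varphi'(y).
\]
The possible $\tau$ lie in one coset of $\Z$. Each of them in $(-C,C)$ gives one $2$-torus of orbits of the Hamiltonian $\hat p+\rho\varphi(y)+g(\rho)$.

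This torus is Morse--Bott. Indeed, the Hessian in $(\mu,\rho)$ is positive definite, and the normal rotation numbers are not integers because $p$ lies on no other wall. By \eqref{shift} the shifts are even, and they change by $-2k$ when $\tau$ increases by one. For $p$ short and in a facet, choose the lift with $p_i=p_j=0$. Its other entries lie in $(0,1)$, so $\tau=0$ has shift $0$.

The $K$-equivariant cohomology of the torus is $H^*(S^1)$. Since $k\geq2$, the contributions of different tori cannot cancel. This proves (1).

If $\nu'_\alpha(p)\neq0$, the orbits are not tangent to $K$. Then $K$ and loop rotation together act transitively on the torus, with finite stabilizers. Its contribution to $H_q$ is $H^*(S^{2q-1})$, which proves (2).
\end{proof}

\begin{lemma}\label{even}
If $\xi\in\pm\sigma'^\circ$ is nondegenerate, then $H(\xi)$ vanishes in odd degrees.
\end{lemma}

\begin{proof}
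We first treat the functions $tr$ that are nondegenerate on $Z$. Take $t_0$ slightly less than $t$, and a positive $\delta$-profile $\varphi$ with $\delta<t-t_0$. Consider the path
\[
t_0r+\theta r\varphi(\mu/r),\qquad 0\leq\theta\leq1 .
\]
Its endpoints at $\theta=1$ form a cofinal family for $H(tr)$. At $\theta=0$ the group is even, by (F3).

By \eqref{grad} in the standard case, the path has no discriminant points near $Z$. Elsewhere the Hamiltonians are linear in the $\mu_i$. So discriminant points occur for finitely many $\theta$, and they form cones over coordinate spheres. Each sphere contributes the cohomology of a weighted projective space, with an even shift. Hence $H(tr)$ is even. By \eqref{gysin}, so is every $H_q(tr)$.

Now put $\Lambda(h)=\varprojlim_q H_q(h)$ in each degree. For the functions considered here the terms have finite dimension, so these limits are exact. Choose generic $\xi_-<\xi<\xi_+$, all in the same one of the cones $\pm\sigma'^\circ$, and generic $t_\pm$, with
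\[
\xi_-\leq t_-r\leq\xi\leq t_+r\leq\xi_+\quad\text{on }Z .
\]
The segments from $\xi_-$ to $\xi$ and from $\xi$ to $\xi_+$ cross the walls one at a time, at points where $\nu'_\alpha\neq0$.

Let $j$ be odd. At each crossing the cone vanishes in degree $j$ for infinitely many $q$, by Lemma~\ref{cross}(2) and $k\geq2$. Hence along both segments the maps on $\Lambda$ are surjective in odd degrees and injective in even degrees.

The surjection $\Lambda^j(\xi_-)\to\Lambda^j(\xi)$ factors through $\Lambda^j(t_-r)=0$, so $\Lambda^j(\xi)=0$. By \eqref{gysin}, $H^j(\xi)$ then injects into $\Lambda^{j-1}(\xi)$, which injects into $\Lambda^{j-1}(\xi_+)$. By naturality the composite factors through $H^j(t_+r)=0$.
\end{proof}

\begin{lemma}\label{MV}
Let $h,b_1,b_2$ be toric, where $b_1,b_2\geq0$ have disjoint supports. Then there is an exact triangle
\[
H(h)\longrightarrow H(h+b_1)\oplus H(h+b_2)\longrightarrow H(h+b_1+b_2)\longrightarrow .
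\]
\end{lemma}

\begin{proof}
Choose extensions $\hat b_i\geq0$ in $\A$ with disjoint supports. Choose $F$ as in \eqref{model} so that the four functions obtained by adding neither, one or both of the $\hat b_i$ are nondegenerate. Switch the $\hat b_i$ on in a distant shell, by a function of $\rho$.

All the flows preserve $\rho$ and the two supports, and $F$ has no orbits in the shell. So the orbits of the four Hamiltonians, and of the homotopies between them, fall into three separated sets: the inner orbits, and those in the support of each $\hat b_i$.

Filter the total complex of the square of continuation maps by action. By (F4), in a short window it splits into three summands. In each summand two parallel sides of the square are identity maps, because one of the $\hat b_i$ has no effect there. Hence the total complex is acyclic. Now pass to the limit over $F$.
\end{proof}

\subsection{Invertible classes}

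By (F3), the generator of $HF(-\mu+\epsilon r)$ gives a unit $\lambda\in H^{2k}(0+)$. The ring $H(0+)/(\lambda-1)$ is commutative and of finite dimension. We grade it by $\Z/k$, using half the cohomological degree.

\begin{definition}
Let $R$ be the direct factor of $H(0+)/(\lambda-1)$ on which $s$ is nilpotent. For nondegenerate $\xi\in\gt'$ put $R(\xi)=H(\xi)\otimes_{H(0+)}R$.
\end{definition}

This operation is exact on graded modules.

\emph{The image of $R(0-)$ in $R$ consists of nilpotent elements.} Indeed, a high power of such an element comes from $H(-tr)$ with $t$ large. The map $H(-tr)\to H(0+)$ is multiplication by the image of $1$ in $HF(tr)$. By (F3) this image is divisible by $s^{\lfloor t\rfloor}$.

\begin{proposition}\label{units}
There are classes $\mathsf e_m\in R(m+)$ for $m\in N'$, of degree $-\deg m$, with $\mathsf e_0=1$ and $\mathsf e_m\mathsf e_{m'}=\mathsf e_{m+m'}$.
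\end{proposition}

\begin{proof}
The lattice $N'$ has a basis inside $\sigma'^\circ$. So it suffices to find, for $m\in N'\cap\sigma'^\circ$, classes of the right degrees in $R(m+)$ and $R((-m)+)$ whose product is a unit.

Lift $m$ to $w\in\Z^{n+2}$, and let $\hat m=\sum w_i\mu_i'$ near $Z$. Take a $\delta$-profile with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)>0$. Its offset is negative for $y\neq0$. Put
\[
F_\pm=\pm\hat m+\rho\varphi(y).
\]
We choose the offsets at infinity generically, so that $F_+$, $F_-$ and $F_++F_-$ have no far discriminant points. By \eqref{grad}, each of the three then has discriminant exactly $Z$.

Let $\theta>0$ be very small. Let $g$ be convex, with slope rising from $-\theta$ to $\theta$ and with a nondegenerate minimum at a large value $\rho_0$. The orbits of $F_\pm+g(\rho)$ in the shell form the Morse--Bott manifold $\Delta=Z\cap\{\rho=\rho_0\}$. This gives exact sequences
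\[
HF^j(F_\pm+\theta\rho)\longrightarrow H_K^{j-e_\pm}(\Delta)\longrightarrow HF^{j+1}(F_\pm-\theta\rho),\qquad e_\pm=\mp2\textstyle\sum w_i .
\]
The paths from $F_\pm-\epsilon\rho$ to $F_\pm-\theta\rho$ have only far discriminant points. So for $j=e_\pm$ and $\delta$ small, the last group is $H^{j+1}((\pm m)-)$. This vanishes by Lemma~\ref{even}. Hence $1\in H^0_K(\Delta)$ lifts to a class $\mathsf e_\pm\in HF(F_\pm+\theta\rho)$.

The manifold $\Delta$ is the top action level of both Hamiltonians and of their sum. So the image of $\mathsf e_+\mathsf e_-$ in $H^0_K(\Delta)$ is computed by solutions near $\Delta$. Put $P=\rho\varphi(y)+g(\rho)$. The Hamiltonian term on the pair of pants is
\[
\hat m\,(\beta_1-\beta_2)+P\,(\beta_1+\beta_2),
\]
where $\beta_1,\beta_2$ are closed $1$-forms with integral periods. Near $\Delta$ the function $\hat m$ generates a circle action which commutes with $K$ and preserves $P$. A gauge transformation by this circle removes the first summand.

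What remains is the local product for $P$. This function has a Morse--Bott minimum along $\Delta$, and scaling it down creates no new orbits nearby. So the local product is the cup product, up to sign. Thus $\mathsf e_+\mathsf e_-$ has the same image in $H^0_K(\Delta)$ as $\pm1$. The difference comes from $H(0-)$, and so is nilpotent in $R$.
\end{proof}

Multiplication by $\mathsf e_m$ is an isomorphism $R(\xi)\to R(\xi+m)$. With Lemma~\ref{even}, it follows that \emph{every} $R(\xi)$ is even.

\subsection{Proof of Theorem~\ref{invariant}}

Let $S=\C[\Gamma']$, and let $\gm$ be the ideal spanned by the $x^m$ with $m\neq0$. Send $x^m$ to the image of $\mathsf e_{-m}$ in $R=R(0+)$. This defines a graded ring homomorphism $S\to R$.

\begin{theorem}\label{presentation}
The ring $R$ is local, and this map induces an isomorphism $R\cong S_\gm/(f_0,\dots,f_n)$, where the $f_i$ have degree one.
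\end{theorem}

\begin{proof}
For a facet $\alpha$, let $p$ be a short vector in its interior, and put $\xi_\alpha=p-$. By Lemma~\ref{cross}(1) and evenness there is an exact sequence
\begin{equation}\label{four}
0\longrightarrow\C\longrightarrow R(\xi_\alpha)\longrightarrow R\longrightarrow\C\longrightarrow0,
\end{equation}
in which the kernel has degree one. Here we use that $s$ acts trivially on the cone, for degree reasons.

\smallskip
\emph{Step 1: the images of the $x^{v'_i}$ are nilpotent.} In the standard case, $R((-v_i)+)$ is generated by the invertible generator of $HF(-\mu_i+\epsilon r)$. That generator maps to an element of degree two in $HF(\epsilon r)=\C[s]$. Hence
\begin{equation}\label{ins}
x^{v_i}\in sR\quad\text{in the standard case.}
\end{equation}
The remaining steps then prove the theorem in the standard case. In particular $R$ is local.

In the general case, choose $\alpha$ with $\nu'_\alpha(v'_i)>0$. Then $x^{v_i'}$ lies in the image of $R(\xi_\alpha)$, which is a proper ideal by \eqref{four}. So it is nilpotent. Fix $T$ such that every $x^{Tv_i'}$ vanishes in $R$.

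\smallskip
\emph{Step 2: descending through the chambers.} For nondegenerate $\xi$, let $I(\xi)$ be the vector space with basis the symbols $[m]$, where $m\in N'$ and $\xi-m\in\sigma'^\circ$. It is an $S$-module by $x^{m'}[m]=[m-m']$, and $I(0+)=S$. Sending $[m]$ to the image of $\mathsf e_m$ gives a natural $S$-linear map $\pi\colon I(\xi)\to R(\xi)$.

We claim that one of two things holds. Either $\xi$ is in the chamber of $m+$ for some $m\in N'$, or there are $\xi_0\leq\xi_1,\xi_2\leq\xi$, none in the chamber of $\xi$, such that
\begin{equation}\label{ses}
0\longrightarrow X(\xi_0)\longrightarrow X(\xi_1)\oplus X(\xi_2)\longrightarrow X(\xi)\longrightarrow0
\end{equation}
is exact both for $X=I$ and for $X=R$.

Choose $p<\xi$ which is minimal, for the order defined by $\sigma'$, subject to $\nu'_\alpha(p)\geq\lfloor\nu'_\alpha(\xi)\rfloor$ for all $\alpha$. Then $p+$ is in the chamber of $\xi$. Suppose that $p\notin N'$.

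By minimality the discriminant of $p$ is not empty. Suppose it were connected. By \eqref{faces} some $\mu_i'$ would vanish on it. Then $v_i'$ would be parallel to every wall through $p$, and $p-\epsilon v_i'$ would contradict minimality. So the discriminant is $\Delta_1\sqcup\Delta_2$, where $\Delta_1$ is one component and $\Delta_2\neq\emptyset$.

Subtract from a small multiple of $\rho$ the sum of the $\mu_i'$ that vanish on $\Delta_1$, and rescale. This gives $\zeta\in\gt'$ with $|\zeta|<\rho$ which is positive on $\Delta_1$ and negative on $\Delta_2$. Put
\[
\xi_0=p-\epsilon\rho,\qquad \xi_1=p+\epsilon\zeta,\qquad \xi_2=p-\epsilon\zeta .
\]

If $[m]$ lies in $I(\xi)$ but not in $I(\xi_0)$, then $p-m\in\partial\sigma'$. The zero set of the function $p-m$ is non-empty and connected, and it is contained in the discriminant of $p$. So it lies in just one $\Delta_i$, and $[m]$ lies in just one $I(\xi_i)$. This proves \eqref{ses} for $I$.

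Next choose toric functions $b_1,b_2\geq0$, supported in $\{\zeta>0\}$ and $\{\zeta<0\}$ respectively, with
\[
b_1-\rho\leq\zeta,\qquad b_2-\rho\leq-\zeta,\qquad b_i>\rho\ \text{ on }\Delta_i .
\]
The square of Lemma~\ref{MV} for $\xi_0,\epsilon b_1,\epsilon b_2$ maps to the square formed by $\xi_0,\xi_1,\xi_2$ and $p+\epsilon\rho$. For small $\epsilon$ all four maps are isomorphisms, by (P) and Lemma~\ref{stable}. Evenness now gives \eqref{ses} for $R$. The claim is proved.

\smallskip
\emph{Step 3: generators and relations.} Apply the claim repeatedly, starting from $\xi$. Each step lowers $\sum_\alpha\lfloor\nu'_\alpha\rfloor$. So after boundedly many steps every branch reaches either a chamber $m+$, or a point $\xi^*\leq\xi-Tv_i'$ for some $i$. In the first case $\pi$ maps $[m]$ to a generator of the $R$-module $R(m+)$. In the second case $R(\xi^*)\to R(\xi)$ is zero.

By \eqref{four}, $R$ is spanned by $1$ and the image of $R(\xi_\alpha)$. Hence $R(m+)$ is spanned by $\mathsf e_m$ and the image of the lower chamber $R(m+\xi_\alpha)$. We can therefore continue the descent through the chambers $m+$ as well, until every branch is of the second kind. This shows that $\pi$ is surjective for every $\xi$.

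Let $J(\xi)$ be the kernel of $\pi$, and put $J=J(0+)$, so that $R=S/J$. By Step 1 the ideal $J$ contains a power of $\gm$. We claim that $J(\xi)=J\,I(\xi)$. The inclusion $\supset$ is clear. For the other, we have:
\begin{itemize}
\item $J(\xi)=J(\xi_1)+J(\xi_2)$ in \eqref{ses}, by the snake lemma;
\item $J(m+)=J\,I(m+)$, by Proposition~\ref{units};
\item $J(\xi^*)\subset I(\xi^*)\subset x^{Tv_i'}I(\xi)\subset J\,I(\xi)$.
\end{itemize}
The first descent now proves the claim.

Finally, $\gp=I(\xi_\alpha)$ is the ideal of $S$ spanned by the monomials off the facet $\alpha$. The quotient $S/\gp$ is a polynomial ring on $n$ generators of degree one. The sequence \eqref{four} reads
\[
0\longrightarrow\C\longrightarrow\gp/J\gp\longrightarrow S/J\longrightarrow\C\longrightarrow0 .
\]
Thus $J+\gp=\gm$, so $J/(J\cap\gp)\cong\gm/\gp$ is generated by $n$ elements of degree one. Also $(J\cap\gp)/J\gp$ is spanned by one element of degree one. Hence $J/\gm J$ is spanned by $n+1$ elements of degree one. Nakayama's lemma finishes the proof.
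\end{proof}

Theorem~\ref{invariant} now follows. Divide $R$ by the ideal generated by its elements of degree one. By Theorem~\ref{presentation} the result is $Q_{\ell'}$, and by the standard case it is also $Q_\ell$.

Let $t$ be the dimension of the degree one part of the cotangent space of $R$. Theorem~\ref{presentation} gives $t\geq\kappa_{\ell'}-(n+1)$. In the standard case the $n+2$ elements $x^{v_i}$ span at most a line in this space, by \eqref{ins}. So $t\leq\kappa_\ell-(n+1)$. Hence $\kappa_{\ell'}\leq\kappa_\ell$, and exchanging $\ell$ and $\ell'$ gives equality. \qed

\section{The contact equivalence problem}

\subsection{From algebras to lattice points}

Let $G$ be the set of elements of $\Gamma$ of degree one, and put $B=\Gamma\setminus(G+\Gamma)$. This is a finite set, and it contains every summand of each of its elements. The $x^m$ with $m\in B$ form a basis of $Q_\ell$. The next lemma uses a well-known argument, see \cite{BG,DLMR}.

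\begin{lemma}\label{psi}
If $Q_\ell\cong Q_{\ell'}$ as graded algebras, there is a degree preserving bijection $\psi\colon B\to B'$ with the following property. For $m_1,m_2\in B$ we have $m_1+m_2\in B$ if and only if $\psi(m_1)+\psi(m_2)\in B'$, and in that case $\psi(m_1+m_2)=\psi(m_1)+\psi(m_2)$.
\end{lemma}

\begin{proof}
The graded automorphisms of $Q_\ell$ form a linear algebraic group. Consider the identity component of the subgroup that is diagonal in the monomial basis. It contains the image of ${\rm Hom}(N,\C^*)$, so its weight spaces are the lines $\C x^m$. Its centralizer is therefore diagonal, and it is a maximal torus. Maximal tori are conjugate. So we can adjust the isomorphism to match these tori for $\ell$ and $\ell'$, and it then matches the monomial lines.
\end{proof}

\subsection{Proof of Theorem~\ref{generic}}

Let $\Omega$ be the complement of the closure of the union of the lines through those admissible $\ell$ for which the conclusion fails. We must show that $\Omega$ contains every vector with $\Q$-independent entries. Its complement is then a closed cone of measure zero, which contains $o(T^{n+2})$ integer points of size at most $T$. Admissible vectors have positive density, so the last assertion of the theorem will follow.

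Consider then a sequence of admissible $\ell$ such that $\theta=\ell/k$ converges to a vector $\theta_\infty$ with $\Q$-independent entries. Necessarily $k\to\infty$. Let each $M_\ell$ be contactomorphic to some $M_{\ell'}$, and let $\psi$ be given by Theorem~\ref{invariant} and Lemma~\ref{psi}. It suffices to show that $(N,\sigma)\cong(N',\sigma')$ for some term. We suppress the index of the sequence and pass to subsequences freely. All assertions are meant for sufficiently late terms.

Identify $\gt$ with the hyperplane $\sum x_i=0$ in $\R^{n+2}$ by $w\mapsto w-(\sum w_i)\theta$. Then $\sigma$ converges to a pointed cone $\sigma_\infty$. The sets $B$ are uniformly bounded, since each $v_i$ lies in $G$. The dual lattice of $N$ is $\{w\in\Z^{n+2}:w\cdot\ell=0\}$, and the length of its shortest non-zero vector tends to infinity. Hence \emph{$N$ has a basis whose vectors tend to zero}.

The points of $N$ of degree $0$ or $1$ are labelled by the $w\in\Z^{n+2}$ with $\sum w_i=0$ or $1$. Only finitely many labels occur in a bounded region, so a bounded sequence of such points may be taken to have a constant label. The limit of $\nu_{(i,j)}(w)/k$ vanishes only if $w_i=w_j=0$. On that facet the remaining $w_l$ are non-negative. This proves:

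\medskip\noindent
$(*)$ \emph{Suppose a non-zero point of degree $0$ or $1$, with constant label, has its limit in $\sigma_\infty$. Then it is one of the $v_i$, or its limit lies in $\sigma_\infty^\circ$. In both cases it lies in $\sigma$.}
\medskip

Let $G_\infty$ be the set of limits in $\sigma_\infty$ of points of degree one. Put $O=\sigma_\infty^\circ\setminus(G_\infty+\sigma_\infty)$. This set is open and connected, and it contains all short vectors of $\sigma_\infty^\circ$. The lattice points of any fixed compact subset of $O$ lie in $B$.

\smallskip
\emph{Step 1: there is a homomorphism $L\colon N\to N'$ that agrees with $\psi$ on any fixed compact subset of $O$.} Let $u$ be one of the short basis vectors, and let $x$ be a lattice point of the compact set. Let $x_0\in N$ converge to a sufficiently short vector of $O$. Then
\[
\psi(x+u)+\psi(x_0)=\psi(x+x_0+u)=\psi(x)+\psi(x_0+u).
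\]
So $\psi(x+u)-\psi(x)$ is independent of $x$, and we call it $L(u)$. Since $O$ is connected, $\psi-L$ is constant on compact subsets. The constant is zero, because $\psi(2x_0)=2\psi(x_0)$. The map $L$ preserves degrees because $\psi$ does.

\smallskip
\emph{Step 2: $L$ is an isomorphism, and $L^{-1}\sigma'\to\sigma_\infty$.} Suppose that $p,p+u\in N$ lie in a fixed compact subset of $O$. By Lemma~\ref{psi}, $p$ is a summand of $p+u$ if and only if $\psi(p)$ is a summand of $\psi(p+u)$. That is,
\begin{equation}\label{order}
u\in\sigma\iff Lu\in\sigma',\qquad\text{and in that case }\psi(u)=Lu .
\end{equation}
Extend $L$ to a real linear map. By \eqref{order}, the convex cones $\sigma$ and $L^{-1}\sigma'$ have the same lattice points in a fixed ball about the origin. The lattices become dense, so $L^{-1}\sigma'\to\sigma_\infty$. In particular $L^{-1}\sigma'$ contains no line, and $L$ is injective.

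Now let $x'\in N'$, and let $p\in N$ converge to a short vector of $O$. After adding an element of $L(N)$, we may assume that $L^{-1}x'$ is close to $p/2$. Then $x'$ is a summand of $Lp=\psi(p)$. So $x'=\psi(u)$ for a summand $u$ of $p$, and $x'=Lu$ by \eqref{order}. Thus $L$ is surjective.

From now on we identify $N'$ with $N$ by means of $L$. Let $v$ be one of the $v_i$.

\smallskip
\emph{Step 3: $v\in\sigma'$.} Suppose not. Let $p\in N$ converge to a very short vector of $\sigma_\infty^\circ$, so that $v+p\in\Gamma'$. A summand of $v+p$ in $\Gamma'$ of degree one lies near the segment $[0,v]$. By $(*)$ it can only be $v$, which is excluded. So $v+p\in B'$.

Hence $B$ contains an element of the same degree. Write it as $g+p$ with $\deg g=1$. Since $B$ is bounded and $p$ is very short, the limit of $g$ lies in $\sigma_\infty$. By $(*)$ we have $g\in G$, which contradicts $g+p\in B$.

\smallskip
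\emph{Step 4: $v$ is indecomposable in $\Gamma'$.} Suppose that $v=m_1+m_2$ with $m_1,m_2\in\Gamma'$ non-zero. The limit $v_\infty$ spans an extremal ray of $\sigma_\infty$, so we may assume that $m_1\to tv_\infty$ with $0\leq t\leq\frac12$.

If $t>0$, then \eqref{order} applies to $u=m_1$ and to $u=m_2$, with $p$ short. So both lie in $\Gamma$. This is impossible, since $v$ is indecomposable in $\Gamma$.

If $t=0$, then $m_1\in\Gamma$ by \eqref{order}. We count the elements of $B$ and $B'$ of degree $1-\deg m_1$. They have the form $g-m_1$ with $\deg g=1$.

Suppose that $g-m_1\in B$. Then $g\in G$, and $g$ is not one of the $v_i$. By $(*)$ its limit is interior, so $g-m_1\in\Gamma'$. Suppose $g-m_1$ had a summand $g'\in G'$. Then $g'\in G$ by $(*)$. Also $g-g'$ is non-zero and of degree zero, with limit in $\sigma_\infty$, so this limit is interior. It follows that $g-m_1-g'\in\Gamma$, contrary to $g-m_1\in B$. So in this degree $B\subset B'$.

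On the other hand $m_2=v-m_1$ does not lie in $\Gamma$. It does lie in $B'$, since its only possible summand of degree one is $v$, and $-m_1\notin\sigma'$. So $B'$ has more elements than $B$ in this degree, a contradiction.

\smallskip
\emph{Step 5: conclusion.} The indecomposable elements of $\Gamma$ are uniformly bounded. By $(*)$, a bounded element of $G$ other than the $v_i$ has an interior limit. It is then decomposable, because $N$ becomes dense. Hence $\kappa_\ell=n+2$.

By Theorem~\ref{invariant}, $\kappa_{\ell'}=n+2$ as well. So the $v_i'$ are the only indecomposable elements of $\Gamma'$ of degree one. By Steps 3 and 4, $\{v_i\}=\{v_i'\}$, and therefore $\sigma=\sigma'$. \qed

\subsection{Toric contact structures on $S^3$-bundles over $S^2$}

\begin{proof}[Proof of Theorem~\ref{five}(1)]
On the weighted projective line $\mathbb P(c,d)$ consider the orbibundles $E_0=\O(a)\oplus\O(b)$ and $E_1=\O(a')\oplus\O(b')$. For large $T$, consider the two pairs of degrees
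\[
(Tcd,\ b-a+Tcd),\qquad (a'-a+Tcd,\ b'-a+Tcd).
\]
In each pair both degrees are divisible by $\gcd(c,d)$, and each of $c$ and $d$ divides at least one of them. So two generic weighted homogeneous polynomials of these degrees have no common zero in $\C^2\setminus\{0\}$. They exhibit both $E_0$ and $E_1$ as extensions
\[
0\longrightarrow\O(a-Tcd)\longrightarrow E\longrightarrow\O(b+Tcd)\longrightarrow0 .
\]

Such extensions are parametrized by a vector space. The bundle $E$ is ample if and only if the pullback of $E^*$ under the finite map $\mathbb P^1\to\mathbb P(c,d)$ has no non-zero section. So the ample extensions form a Zariski open, and hence connected, set. It contains $E_0$ and $E_1$.

The isotropy weights of each $E$ are those of $E_0$. So the circle orbibundle of $\O(-1)$ over the orbifold of lines in $E^*$ is a smooth manifold. For ample $E$, a metric of positive curvature on $\O(1)$ gives this manifold a Boothby--Wang contact structure. Positivity is an open and convex condition. By Gray's theorem the contactomorphism type is therefore independent of the metric and locally constant in $E$. For $E_0$ and $E_1$, torus invariant metrics give $\D_{a,b,c,d}$ and $\D_{a',b',c,d}$.
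\end{proof}

For the converse we use the terminal lemma \cite{MS}, \cite[(5.4)]{Reid}. Here $\{x\}$ denotes the fractional part of $x$.

\medskip\noindent
\emph{If $w_1,\dots,w_4$ are prime to $e$ and $\sum_i\{jw_i/e\}=2$ for $0<j<e$, then the $w_i$ split into two pairs, each with sum divisible by $e$.}

\begin{proof}[Proof of Theorem~\ref{five}(2)]
Order the weights so that $a\geq b$ and $c\geq d$, and likewise for $\ell'$.

We first describe $B_0=\Gamma\setminus\bigcup(v_i+\Gamma)$ for arbitrary admissible weights. The class of $w\in\Z^4$ lies in $\Gamma$ if and only if for some $x\in\R$ we have, entry by entry,
\[
w\geq w(x):=\big(\lceil ax\rceil,\ \lceil bx\rceil,\ -\lfloor cx\rfloor,\ -\lfloor dx\rfloor\big).
\]
So $B_0$ consists of the classes of the minimal vectors $w(x)$.

Let $X=\frac1c\Z\cup\frac1d\Z$. For $x\in X$, let $m_x$ be the class of $w(x)$, and let $x^+$ be the next point of $X$. The first two entries of $w(x)$ increase with $x$, and the last two decrease. Hence $B_0$ consists of the $m_x$, $x\in X/\Z$, for which $[x,x^+)$ meets $\frac1a\Z\cup\frac1b\Z$. It follows that
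\begin{equation}\label{size}
|B_0|\geq\min(a,c),\qquad\text{and}\qquad B_0=\{m_x:x\in X/\Z\}\ \text{ if }a\geq cd .
\end{equation}
The degrees are
\[
\deg m_x=kx+A(x),\qquad A(x)=\{-ax\}+\{-bx\}+\{cx\}+\{dx\}\in[0,3).
\]
For $x\in X\setminus\Z$, the sum $A(x)+A(-x)$ equals $2$ if both $cx$ and $dx$ are integers, and equals $3$ otherwise.

Now let $k\geq3(c+d)^2$. Then $k\geq12cd$ and $a>k/2\geq cd$. No $m_x$ has degree one, so $B=B_0$ and $\kappa_\ell=4$. Moreover $|B|=c+d-\gcd(c,d)$.

No two non-zero elements of $B$ have degrees adding up to one. Indeed, $k(x_1+x_2)$ is a multiple of $k/cd\geq12$. So such a relation would force $x_1+x_2\in\Z$ and $A(x_1)+A(-x_1)=1$.

Next we show that $B'=B_0'$. Otherwise $G'\cap B_0'$ has a minimal element $g$. Since $\kappa_{\ell'}=4$, it is decomposable, and by minimality its two summands lie in $B'$. Their degrees add up to one. By Lemma~\ref{psi} this contradicts the previous paragraph.

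Now \eqref{size} gives $\min(a',c')\leq|B|<c+d$. Since $a'>k/2$, we get $c'<c+d$, and then $a'\geq c'd'$. So $B'$ is indexed by all of $X'/\Z$.

Suppose that $m_x$ and $m'_{x'}$ have the same degree. Then $x-x'$ is at distance less than $3/k\leq(c+d)^{-2}$ from an integer. Both denominators are less than $c+d$, so $x-x'\in\Z$. Since $B$ and $B'$ have the same degrees, we conclude that $X=X'$ and $A=A'$.

The least positive element of $X$ determines $c$. The values of $A(x)+A(-x)$ determine $\gcd(c,d)$, and $|X/\Z|$ then determines $d$. Together with $k=k'$ this proves \eqref{C1}.

Finally let $e$ be $c$ or $d$. The equality $A=A'$ on $\frac1e\Z$ says that the terminal lemma applies to $(a,b,-a',-b')$. So either $\{a,b\}\equiv\{a',b'\}\pmod e$, or $e$ divides $a+b$. In the second case, if $e\in\{1,2,3,4,6\}$, then both pairs are congruent to $\{1,-1\}$.
\end{proof}

\begin{remark}\label{BPrem}
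Theorem 2 of the arXiv version of \cite{BP} asserts that $\D_{a,b,c,c}$ and $\D_{a',b',c,c}$ are equivalent whenever $a+b=a'+b'$ and $\gcd(c,b-a)=\gcd(c,b'-a')$. The structures $\D_{1,611,7,7}$ and $\D_{4,608,7,7}$ on $S^2\times S^3$ satisfy these conditions. Here $k=598\geq3\cdot14^2$, and $7$ does not divide $612$. The residues modulo $7$ are $\{1,2\}$ and $\{4,6\}$. By Theorem~\ref{five} the two structures are not contactomorphic.

The argument outlined in \cite{Boy} for the equivalence of $Y^{p,q}$ and $Y^{p,q'}$ is a special case of that work. It requires a symplectomorphism between different Hirzebruch surfaces which preserves the two branch divisors. No such map exists, because the self-intersection numbers of these divisors differ. The $Y^{p,q}$ have $k=0$, so the theorems above do not decide their equivalence.
\end{remark}

\end{document}
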